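\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Generic $\kappa$-Sacks trees with and without Cohen $\kappa$-reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\SC}{\mathbb{S}_\kappa^{\mathrm{Club}}}
\newcommand{\SF}{\mathbb{S}_\kappa^{\mathcal F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\hgt}{\operatorname{ht}}
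\newcommand{\dom}{\operatorname{dom}}
\newcommand{\acc}{\operatorname{acc}}
\newcommand{\nacc}{\operatorname{nacc}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}
\maketitle

\begin{abstract}
We study whether a perfect tree of $\kappa$-Sacks generics must give a Cohen $\kappa$-real. The answer is yes unless $\kappa$ is both inaccessible and weakly compact in $L$. This needs neither club splitting nor a $<\kappa$-closed extension, and if $\kappa$ is not inaccessible there are comeager many Cohen $\kappa$-reals. Some restriction on $\kappa$ is necessary: from a supercompact cardinal with a Mahlo cardinal above it, we obtain a model with a $<\kappa$-closed amoeba for club $\kappa$-Sacks forcing that adds no Cohen $\kappa$-real. These results strengthen and correct a theorem of Laguzzi.
\end{abstract}

\section{Introduction}

An amoeba for a tree forcing adds a tree all of whose branches are generic. For Sacks forcing on $2^\omega$ there is an amoeba that adds no Cohen reals \cite{LSV}. The main theorem of Laguzzi \cite[Section 3.1]{Lag} asserts the opposite for Kanamori's forcing $\SC$ \cite{Kan}, at every uncountable $\kappa=\kappa^{<\kappa}$:
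\begin{itemize}
\item[$(*)$] every $<\kappa$-closed extension of $V$ that contains an absolute $\SC$-generic tree contains a Cohen $\kappa$-real over $V$.
\end{itemize}
The closest later work is by Khomskii, Koelbing, Laguzzi and Wohofsky \cite{KKLW}. They obtain Cohen $\kappa$-reals from every Laver-type forcing, and from $<\kappa$-distributive tree forcings with a continuously read dominating $\kappa$-real. Their method needs limit-closed interpretation trees, which an arbitrary amoeba does not provide.

The proof of $(*)$ in \cite{Lag} has a gap. The trees that code a given dense set form a family that is dense but not open, and the last step of the proof reads the code from a subtree. We show that the gap cannot be filled in general, and that for most $\kappa$ more than $(*)$ is true.

In Section 3 we give two codings that pass to subtrees. They prove $(*)$ unless $\kappa$ is inaccessible, every stationary subset of $\kappa$ reflects, and $\square(\kappa)$ fails (Theorem \ref{positive}). They need only a local form of genericity and an extension without new $<\kappa$-sequences. They also apply to trees without club splitting, which partly answers a question in \cite{Lag}.

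In Section 4 we construct a model in which $(*)$ fails at a supercompact $\kappa$ (Theorem \ref{negative}). Supercompactness was used earlier by Shelah \cite{Sh} to separate the covering number of the meager ideal from the dominating number. We do not determine the exact large cardinal threshold for $(*)$; see Section 5.

\section{Definitions and notation}

Throughout, $\kappa$ is regular and uncountable, and $\kappa^{<\kappa}=\kappa$. Inaccessible means strongly inaccessible.
\begin{itemize}
\item Elements of $2^{<\kappa}$ are \emph{strings}, and $|t|$ is the length of $t$. A \emph{tree} is a set of strings closed under initial segments. We write $[T]$ for its set of branches of length $\kappa$, and $T_t$ for its nodes compatible with $t$.
\item A nonempty tree is \emph{perfect} if it is closed under increasing unions of length $<\kappa$ and every node has a splitting extension.
\item A tree is \emph{nowhere dense} if every string has an extension outside it. A $\kappa$-real is Cohen over $V$ iff it is a branch of no nowhere dense tree in $V$.
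\item $\acc(b)$ and $\nacc(b)$ are the accumulation and non-accumulation points of a set $b$ of ordinals. We call $b$ \emph{discrete} if $b=\nacc(b)$, and \emph{$\sigma$-discrete} if it is a countable union of discrete sets.
\item $\subseteq^*$ and $=^*$ mean inclusion and equality above some ordinal $<\kappa$. A club is \emph{fast} over $V$ if it is $\subseteq^*$ every club of $\kappa$ in $V$.
\end{itemize}

\begin{definition}
Let $\mathcal F$ be a family of stationary subsets of $\kappa$, closed under intersection with clubs. Then $\SF$ consists of the perfect trees $T$ such that $\{\alpha: x\res\alpha\text{ splits in }T\}\in\mathcal F$ for every $x\in[T]$. It is ordered by inclusion. If $\mathcal F$ is the family of clubs, this is $\SC$.
\end{definition}

\begin{definition}
Let $V\subseteq N$, let $\PP=(\SF)^V$, and let $T\in N$ be perfect.
\begin{itemize}
\item $T$ is \emph{absolute $\PP$-generic} if, in every $<\kappa$-closed extension of $N$, it satisfies the definition of a condition, and $\{S\in\PP:x\in[S]\}$ is generic over $V$ for every $x\in[T]$.
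\item $T$ is \emph{locally $\PP$-generic} if for every dense $D\subseteq\PP$ in $V$ there are $t\in T$ and $S\in D$ with $T_t\subseteq S$.
\end{itemize}
\end{definition}

Absolute generic trees are locally generic. Indeed, forcing with $T$ over $N$ is $<\kappa$-closed, so some $t\in T$ forces the generic branch into $[S]$ for a particular $S\in D$. Then $T_t\subseteq S$.

\section{$\kappa$-Sacks trees that give Cohen $\kappa$-reals}

\begin{theorem}\label{positive}
Let $V\subseteq N$ be transitive models of ZFC with the same $<\kappa$-sequences of ordinals. Suppose that $T\in N$ is locally $\SF$-generic over $V$.
\begin{enumerate}
\item[(a)] If $\kappa$ is not inaccessible in $V$, then in $N$ the Cohen $\kappa$-reals over $V$ form a comeager set.
\item[(b)] Suppose that in $V$ the cardinal $\kappa$ is inaccessible, and either it has a non-reflecting stationary subset or $\square(\kappa)$ holds. Then $N$ contains a Cohen $\kappa$-real over $V$.
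\end{enumerate}
\end{theorem}

Both parts use the following way to thin out a perfect tree $R$. We build decreasing trees $S^\delta$, starting with $S^0=R$ and intersecting at limits. At step $\delta$, every $t\in S^\delta$ of length $\delta+1$ satisfies $(S^\delta)_t=R_{t'}$ for a node $t'\supseteq t$. We choose $J(t)\in R$ extending $t'$ and replace $R_{t'}$ by $R_{J(t)}$. Here $t'$ is the union of $t$ and the nodes $J(s)$ already chosen for $s\subsetneq t$. We say that $S=\bigcap_{\delta<\kappa}S^\delta$ is obtained from $R$ by \emph{jumps}.

\begin{lemma}\label{jumps}
If $R\in\SF$, then $S\in\SF$. For $t\in S$ of successor length, every splitting node of $S$ extending $t$ extends $J(t)$.
\end{lemma}

\begin{proof}
$S$ is closed under short increasing unions and has no terminal nodes. For $x\in[S]$, the node $x\res\gamma$ splits in $S$ iff it splits in $R$ and $|J(x\res(\xi+1))|\le\gamma$ for all $\xi<\gamma$. The last condition defines a club.
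\end{proof}

\subsection{Coding by two branches}

Work in $V$, with $\kappa$ not inaccessible. Let $\theta<\kappa$ be least with $2^\theta=\kappa$. Then $2^{<\theta}<\kappa$. A \emph{copy} is a map $P:2^{\le\theta}\to2^{<\kappa}$ that preserves proper extension and incompatibility, is continuous at limits, and has $|P(v)|$ depending only on $|v|$. Its \emph{top} is $P[2^\theta]$, which has size $\kappa$.

Every perfect tree contains a copy above each node. A copy is determined by its restriction to $2^{<\theta}$, so there are $\kappa$ copies. By recursions of length $\kappa$, taking unused nodes at each step, we fix:
\begin{itemize}
\item a coloring $(\chi_0,\chi_1):2^{<\kappa}\to\kappa\times2^{<\kappa}$ that takes every value on the top of every copy;
\item for each copy $P$ and string $u$, two nodes $s_0(P,u)$, $s_1(P,u)$ in the top of $P$, all of these nodes being distinct.
\end{itemize}

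For strings $x,y$, let $\varphi(x,y)$ be the concatenation of the strings
\[
\chi_1\bigl(y\res\chi_0(x\res\delta)\bigr),\qquad \delta=0,1,\dots,
\]
continued as long as $\delta\le|x|$ and $\chi_0(x\res\delta)\le|y|$. Extending $x$ or $y$ extends $\varphi(x,y)$. The use of several branches recalls the oscillation coding of \cite{VW}.

\begin{lemma}\label{two}
Let $R,R'$ be perfect trees, $u$ a string, and $O\subseteq2^{<\kappa}$ open dense. There are $x\in R$ and $y\in R'$, above any prescribed nodes, with $u\conc\varphi(x,y)\in O$.
\end{lemma}

\begin{proof}
Take a copy $P$ in $R$ above the prescribed node. Its top nodes have fewer than $\kappa$ proper initial segments in total. Let $y_0\in R'$ extend the other prescribed node and be longer than all values of $\chi_0$ on these segments. Take a copy $P'$ in $R'$ above $y_0$.

Choose $x$ in the top of $P$ so that $\chi_0(x)$ is the length of the top nodes of $P'$. For $y$ in the top of $P'$ we have $\varphi(x,y)=w\conc\chi_1(y)$, where $w$ does not depend on $y$. Choose $y$ with $u\conc w\conc\chi_1(y)\in O$.
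\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}(a)]
In $V$, fix an open dense $O$ and $R\in\SF$. We define $S\subseteq R$ by jumps. At step $\delta$, consider each $(P,u)$ for which $s_0(P,u)$ and $s_1(P,u)$ have length $\delta$ and lie in $S^\delta$. There are at most four pairs $(t_0,t_1)$ of immediate successors of these two nodes. Applying Lemma \ref{two} to the pairs in turn, we arrange $u\conc\varphi(J(t_0),J(t_1))\in O$ for all of them. Different $(P,u)$ involve different nodes, so there is no conflict. By Lemma \ref{jumps}, the trees $S$ so obtained form a dense set $D_O$.

Now work in $N$. For $t\in T$ choose a copy $P_t$ in $T$ above $t$; it belongs to $V$. For each string $u$ choose splitting nodes $x_{t,u}\supsetneq s_0(P_t,u)$ and $y_{t,u}\supsetneq s_1(P_t,u)$ of $T$. Let $O_t$ be the open dense set generated by the strings $u\conc\varphi(x_{t,u},y_{t,u})$.

If $T_t\subseteq S\in D_O$, then $O_t\subseteq O$ by Lemma \ref{jumps}. So every $\kappa$-real that meets the $\kappa$ many sets $O_t$ is Cohen over $V$.
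\end{proof}

\subsection{Coding by discrete sets}

The first case of the next lemma is a standard argument; compare \cite{EL}. The second combines Todorcevic's walks \cite{Tod} with Shelah's club guessing argument, which is developed for square sequences in \cite{BR}.

\begin{lemma}\label{hitting}
Under the hypothesis of Theorem \ref{positive}(b), there are in $V$ $\sigma$-discrete sets $Y_\beta\subseteq\beta$, for $\beta<\kappa$, with the following property. For every club $C$ there are $\gamma^*<\kappa$ and a discrete $Z\subseteq C\cap\gamma^*$ that meets $Y_\beta$ for all $\beta\ge\gamma^*$.
\end{lemma}

\begin{proof}
Note that a union of $\sigma$-discrete sets lying in pairwise disjoint intervals $(\xi,\eta]$ is $\sigma$-discrete.

Suppose first that $E$ is a non-reflecting stationary set of limit ordinals. Every limit $\beta$ has a club disjoint from $E$, so by induction $Y_\beta=E\cap\beta$ is $\sigma$-discrete. Let $Z$ consist of one point of $E\cap C$.

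Suppose next that $\langle e_\beta:\beta<\kappa\rangle$ is a $\square(\kappa)$-sequence. That is, $e_\beta$ is club in $\beta$ for limit $\beta$, we have $e_\gamma=e_\beta\cap\gamma$ for $\gamma\in\acc(e_\beta)$, and no club of $\kappa$ coheres with the sequence in this way. Put $e_{\beta+1}=\{\beta\}$. For $\eta\in\nacc(e_\beta)$, let $I_{\beta,\eta}=(\sup(e_\beta\cap\eta),\eta]$. For a club $C$, let $e_\beta[C]$ be the discrete set of maxima of the nonempty sets $C\cap I_{\beta,\eta}$.

We claim that some club $C_*$ has this property: for every club $C$, there is a limit $\gamma$ in which $e_\gamma[C_*]\cap C$ is cofinal. Otherwise there are decreasing clubs $C_\xi$, $\xi<\omega_1$, such that $e_\gamma[C_\xi]\cap C_{\xi+1}$ is bounded in $\gamma$ for every limit $\gamma$. Let $C=\bigcap_\xi C_\xi$.

There is a limit $\gamma$ in which $C\setminus e_\gamma$ is cofinal. If not, Fodor's lemma gives $\alpha$ and unboundedly many $\gamma\in\acc(C)$ with $C\cap(\alpha,\gamma)\subseteq e_\gamma$. These $e_\gamma$ end-extend one another, and their union coheres with the sequence. By coherence we may take $\cf\gamma=\omega$. Choose countably many intervals $I_{\gamma,\eta}$ that meet $C$ and are cofinal in $\gamma$. In each, the maximum of $C_\xi$ is non-increasing in $\xi$, so all these maxima stabilize by some $\xi<\omega_1$. This contradicts the choice of $C_{\xi+1}$ and proves the claim.

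Define recursively the $\sigma$-discrete sets
\[
Y_\beta=e_\beta[C_*]\cup\bigcup_{\eta\in\nacc(e_\beta)}(Y_\eta\cap I_{\beta,\eta}).
\]
For limit $\gamma\le\beta$, the set $e_\gamma[C_*]\setminus Y_\beta$ is bounded in $\gamma$. If $\gamma=\beta$ or $\gamma\in\acc(e_\beta)$, this holds by coherence. Otherwise $\gamma$ lies in some $I_{\beta,\eta}$, and it holds by induction. Given $C$, take $\gamma^*$ from the claim and put $Z=e_{\gamma^*}[C_*]\cap C$.
\end{proof}

We now read guesses for dense sets off the nodes of $T$. That a higher Sacks generic yields a diamond sequence is due to Mildenberger and Shelah \cite{MS}.

\begin{proof}[Proof of Theorem \ref{positive}(b)]
Start in $V$, and write $Y_\beta=\bigcup_nY^n_\beta$ with each $Y^n_\beta$ discrete. For a strong limit cardinal $\gamma<\kappa$, there are $2^\gamma$ subtrees of $2^{<\gamma}$. So by diagonalization there is a coloring $\chi_\gamma:2^\gamma\to\mathcal P(2^{<\gamma})^\omega$ that takes every value on the cofinal branches of each subtree with $2^\gamma$ such branches.

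Fix $R\in\SF$ and open dense sets $\bar O=\langle O_n:n<\omega\rangle$. Above each node, $R$ contains a continuous image of $2^{<\kappa}$ as in the definition of a copy. Hence there is a club $C$ of strong limit cardinals $\gamma$ such that every node of $R$ shorter than $\gamma$ has $2^\gamma$ extensions of length $\gamma$ in $R$. We may also require each $O_n\cap2^{<\gamma}$ to be dense in $2^{<\gamma}$.

Define $S\subseteq R$ by jumps. Given $t$ and $t'$, take $Z$ and $\gamma^*$ from Lemma \ref{hitting} for $C\setminus(|t'|+1)$. Since $Z$ is discrete, a recursion along $Z$ gives $J(t)\supseteq t'$ of length $\gamma^*$ such that
\[
\chi_\gamma(J(t)\res\gamma)=\langle O_n\cap2^{<\gamma}:n<\omega\rangle\quad\text{for all }\gamma\in Z.
\]
The resulting trees form a dense set $D_{\bar O}$.

In $N$ we build $\kappa$-reals $z_n$, $n<\omega$, in $\kappa$ steps, one for each $t_0\in T$. Let $u_n$ be the part of $z_n$ built so far. Choose $t\supseteq t_0$ in $T$ longer than all $u_n$, and a splitting node $x\supsetneq t$ of $T$. For each $n$, go through the strong limit cardinals $\gamma\in Y^n_{|x|}$ above $|t|$ in increasing order. By discreteness, the current string is shorter than $\gamma$ when $\gamma$ is reached. If the $n$th entry of $\chi_\gamma(x\res\gamma)$ is dense in $2^{<\gamma}$, extend the current string to a member of it. Finally append one bit.

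If $T_{t_0}\subseteq S\in D_{\bar O}$, then $x$ extends $J(x\res(|t|+1))$. So some $Y^n_{|x|}$ meets the corresponding $Z$, and $z_n$ meets $O_n$. If no $z_n$ were Cohen over $V$, we could choose open dense sets $O_n\in V$ with $z_n$ missing $O_n$. The sequence $\bar O$ would belong to $V$, a contradiction.
\end{proof}

If $\square(\kappa)$ fails, then $\kappa$ is weakly compact in $L$ \cite{Tod}. This gives:

\begin{corollary}
$(*)$ holds, for every $\SF$, unless $\kappa$ is both inaccessible in $V$ and weakly compact in $L$.
\end{corollary}

\section{A $\kappa$-Sacks amoeba without Cohen $\kappa$-reals}

\begin{theorem}\label{negative}
Let $\kappa$ be supercompact and let $\lambda>\kappa$ be Mahlo. There is a forcing extension $V$ in which $\kappa$ is supercompact and some $<\kappa$-closed poset adds an absolute $\SC$-generic tree but no Cohen $\kappa$-real.
\end{theorem}

The tree is assembled from a Silver-type generic and a fast club (Section 4.1). A suitable elementary embedding lets us add the club without adding Cohen $\kappa$-reals (Section 4.2). The remaining subsections prepare $V$ so that such an embedding can be obtained after the Silver-type generic has been added. From now on $\kappa$ is inaccessible.

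\subsection{A version of $\kappa$-Silver forcing}

An \emph{assignment} is a partial function $q$ on $\kappa$ such that each $q(\xi)$ is a function $2^\xi\to2$. Put $\fr(q)=\kappa\setminus\dom(q)$ and $q^{>\alpha}=q\res(\alpha,\kappa)$. The elements of $\fr(q)$ are called \emph{free}. Let $\VV$ be the set of assignments with $\fr(q)$ club, ordered by reverse inclusion. The union of fewer than $\kappa$ pairwise compatible conditions is a condition. The generic is a total assignment $\sigma$, and the generic filter is $\{q:q\subseteq\sigma\}$.

A \emph{fusion} is an increasing continuous sequence $\langle q_\gamma:\gamma<\kappa\rangle$ in which step $\gamma$ changes only coordinates above $\gamma$. Its union is a condition, since every limit ordinal in the diagonal intersection of the sets $\fr(q_\gamma)$ remains free.

\begin{lemma}\label{silver}
Let $\sigma$ be $\VV$-generic over $V$.
\begin{enumerate}
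\item[(a)] Every subset of $\kappa$ in $V[\sigma]$ equals $X_E=\{\gamma:\sigma\res(\gamma+1)\in E\}$ for some $E\subseteq H(\kappa)$ in $V$.
\item[(b)] Let $\dot L$ name a nowhere dense tree, and let $q\in\VV$ and $\alpha<\kappa$. Some extension of $q$, changed only above $\alpha$, forces $\dot L\subseteq L$ for a nowhere dense tree $L\in V$.
\item[(c)] If $N\supseteq V[\sigma]$ is a $<\kappa$-closed extension of $V$ containing a club $C$ fast over $V$, then $N$ contains an absolute $\SC$-generic tree over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), at step $\gamma$ of a fusion go through the fewer than $\kappa$ total assignments $u$ on $\gamma+1$ compatible with the current condition $q$. Each time, extend $q$ above $\gamma$ so that $u\cup q$ decides whether $\gamma$ is in the given set.

For (b), start at step $\alpha$ and treat one string $w$ at each step. While going through the $u$, also extend $w$, so that $u\cup q$ forces it out of $\dot L$. Let $L$ consist of the strings that extend none of the resulting strings.

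For (c), let $S(q,t)\in\SC$ be the tree of strings $v$ compatible with $t$ such that $v(\xi)=q(\xi)(v\res\xi)$ for all $\xi\in\dom(q)\cap[|t|,|v|)$. Fix an open dense $D\subseteq\SC$ in $V$. We show that densely many $q$ satisfy $S(q,t)\in D$ for all $t$ of successor length.

Each $S\in\SC$ has a club of levels on which all nodes split. This is because, for each $\alpha$, the $\alpha$th splitting nodes of its branches number fewer than $\kappa$, and limits of splitting nodes split. At step $\gamma$ of a fusion, choose $S^t\in D$ below $S(q_\gamma,t)$ for each $t\in2^{\gamma+1}$. Take a club $E\subseteq\fr(q_\gamma)$ on whose levels all nodes of all $S^t$ split. At the free $\xi>\gamma$ outside $E$, define $q_{\gamma+1}(\xi)$ so that it selects a successor in $S^t$ for each node of each $S^t$. Then $S(q_{\gamma+1},t)\subseteq S^t$, as required.

In $N$, consider the club Sacks tree
\[
T=\{v:v(\xi)=\sigma(\xi)(v\res\xi)\text{ for all }\xi\in|v|\setminus C\}.
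\]
Take $q\subseteq\sigma$ as above and $\gamma$ with $C\setminus\gamma\subseteq\fr(q)$. Then $T_t\subseteq S(q,t)\in D$ for every $t\in T$ of length $\gamma+1$. So for any branch $x$ of $T$, in any extension, $\{S\in V:x\in[S]\}$ meets $D$. This set is a filter: given $S,S'$, use the open dense set of trees that are contained in $S\cap S'$ or have stem outside $S\cap S'$.
\end{proof}

\subsection{Adding a fast club}

A \emph{block} is a nonempty closed bounded subset of $\kappa$, and $\sqsubseteq$ denotes end-extension. The \emph{limit} of an increasing sequence of fewer than $\kappa$ blocks is the closure of its union. A set of blocks is \emph{positive} if every club contains one of them.

\begin{proposition}\label{fast}
Let $j:W\to M$ be an elementary embedding between inner models, with critical point $\kappa$, where $W$ contains all subsets of $H(\kappa)$. Put $C^*=\bigcap\{j(C):C\subseteq\kappa\text{ club}\}$. Suppose that $X\subseteq j(H(\kappa))$ satisfies:
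\begin{enumerate}
\item[(X1)] $X$ is closed under forming $<\kappa$-sequences and under $j(f)$ for all $f:H(\kappa)\to H(\kappa)$;
\item[(X2)] each $w\in X\cap2^{<j(\kappa)}$ lies in $j(K)$ for some nowhere dense tree $K$;
\item[(X3)] if $B=\langle B_v:v\in H(\kappa)\rangle$ consists of positive sets and $x\in X$, then some $b\in X\cap j(B)_x$ is contained in $C^*$.
\end{enumerate}
Then some $<\kappa$-closed poset adds a fast club and no Cohen $\kappa$-real.
\end{proposition}

\begin{proof}
A condition is a function $p:\cT_p\to X$ such that:
\begin{itemize}
\item $\cT_p$ is a set of blocks closed under limits, with a $\sqsubseteq$-least element, the \emph{stem};
\item $p(t)$ is an immediate successor of $t$ in $j(\cT_p)$, and $p(t)\setminus t\subseteq C^*$.
\end{itemize}
Put $q\le p$ if $\cT_q\subseteq\cT_p$ and $p(t)\sqsubseteq q(t)$ for all $t\in\cT_q$. Conditions exist: (X3) gives $\delta\in X\cap C^*$, and we can put $p(t)=t\cup\{\delta\}$ for all $t\sqsupseteq\{0\}$.

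A decreasing sequence $\langle p_i\rangle$ of length $<\kappa$ has an infimum $p$. Its domain is $\bigcap_i\cT_{p_i}$, its stem is the limit of the stems, and $p(t)$ is the limit of the $p_i(t)$. Indeed, $p(t)$ lies in $X$ and in every $j(\cT_{p_i})$. A block strictly between $t$ and $p(t)$ lies strictly below some $p_i(t)$, and so is not in $j(\cT_{p_i})$.

For $t\in\cT_p$ and a club $C$, let $p^{t,C}$ be the restriction of $p$ to the blocks $t'\sqsupseteq t$ with $t'\setminus t\subseteq C$. This is a condition, and by elementarity its domain contains proper extensions of $t$. So the union of the generic stems is a fast club.

Fix a name $\dot z$ for a $\kappa$-real and a condition $p$ with stem $s$. Let $Z$ be the set of $t\sqsupset s$ that are stems of conditions $p_t\le p$ deciding $\dot z\res\max t$, say as $w_t$. For each $t\in\cT_p$, the set $\{t'\setminus t:t\sqsubset t'\in Z\}$ is positive. To see this, take an $\omega$-sequence below $p^{t,C}$ with growing stems, each condition deciding $\dot z$ up to the maximum of the previous stem.

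By (X3) and (X1), $p(s)$ has an extension $s^*\in X\cap j(Z)$ with $s^*\setminus s\subseteq C^*$. Replace $s^*$ by its shortest initial segment in $j(Z)$. It still extends $p(s)$, since $p(s)$ is an immediate successor of $s$. By (X2), choose a nowhere dense $K_s$ with $j(w)_{s^*}\in j(K_s)$. Let $Z_s$ consist of the minimal $t\in Z$ that satisfy $w_t\in K_s$. Then $Z_s$ is an antichain and $s^*\in j(Z_s)$.

Repeat this with $p_t$ for each $t\in Z_s$, and continue for $\kappa$ levels, taking infima along branches at limits. We get a set $\cT$ of blocks, closed under limits, in which the immediate successors of $t$ form $Z_t$. Then $q(t)=t^*$ defines a condition $q\le p$, and $q^{t,\kappa}\le p_t$ for $t\in\cT$.

For each string $v$, choose $v'\supseteq v$ outside all $K_t$ with $\max t\le|v|$; there are fewer than $\kappa$ such $t$. Let $E$ be a club of $\delta$ such that $|v|<\delta$ implies $|v'|<\delta$. We claim that $q^{s,E}$ forces $v'\not\subseteq\dot z$ whenever $|v|\ge\max s$.

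Consider an extension whose stem goes beyond $|v|$. Let $t$ be the last predecessor of that stem in $\cT$ with $\max t\le|v|$, and let $t'$ be the next one. Then $\max t'\in E$, so $|v'|<\max t'$. The extension forces $\dot z\res\max t'\in K_t$, whereas $v'\notin K_t$. This proves the claim, so $\dot z$ is forced to miss a dense set from the ground model.
\end{proof}

\subsection{The ground model}

By Laver's theorem \cite{Lav}, we may start in a model $V_0$ where $\lambda$ is Mahlo and $\kappa$ remains supercompact after every $<\kappa$-directed closed forcing. We work in $V_0$ through Section 4.5, and identify equivalent conditions.

Let $\mathbb A$ consist of triples $(\alpha,q,h)$, where $\alpha<\kappa$ is the \emph{height}, $q\in\VV$, and $h:\kappa\to2^{<\kappa}$. An extension may increase $\alpha$, extend $q$, and extend the strings $h(\xi)$. It may not change $q\res\alpha$ or $h\res\alpha$. A \emph{Cohen stem of length $\alpha$} is an assignment $s$ with $\dom(s)\subseteq\alpha$ and $\alpha\setminus\dom(s)$ closed in $\alpha$, given together with $\alpha$. Cohen stems are ordered by end-extension.

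For $\beta\le\lambda$, let $\PP_\beta$ consist of pairs $(c,r)$ such that:
\begin{itemize}
\item $c$ assigns Cohen stems to fewer than $\kappa$ ordinals below $\beta$;
\item $r$ assigns to at most $\kappa$ ordinals $\eta<\beta$ a nice $\PP_\eta$-name for an element of $\mathbb A$.
\end{itemize}
The order is coordinatewise on $c$ and is the usual iteration order on $r$. Coordinate $\eta$ adds $s_\eta\in\VV$ from the Cohen stems, and $p_\eta\in\VV$ and $h_\eta:\kappa\to2^{<\kappa}$ from $\mathbb A$. The model of Theorem \ref{negative} is $V=V_0[G]$, where $G$ is $\PP_\lambda$-generic.

Put $\QQ_\beta=\PP_\beta*\dot\VV$ and $\QQ=\QQ_\lambda$. In these posets, directed sets of size $<\kappa$ have infima, computed by unions. The inclusion $\QQ_\beta\subseteq\QQ$ preserves order and incompatibility. For inaccessible $\beta>\kappa$, the $\Delta$-system lemma shows that $\PP_\beta$ is $\beta$-cc. So its subsets of $H(\kappa)$ appear at earlier stages, and $\QQ_\beta=\bigcup_{\xi<\beta}\QQ_\xi$. For a $\QQ$-generic $\Gamma$, write $\Gamma_\beta=\Gamma\cap\QQ_\beta$. This need not be generic.

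A \emph{$\kappa$-model} is an elementary submodel $\cN$ of a large $H(\vartheta)$ that has size $\kappa$, is closed under $<\kappa$-sequences, and contains the posets in question. A condition is \emph{$\cN$-generic} if it forces every dense set in $\cN$ to be met inside $\cN$. The next lemma is a fusion argument in the style of \cite{Kan}.

\begin{lemma}\label{proper}
Let $\cN$ be a $\kappa$-model, $d\in\QQ_\beta\cap\cN$, and $a\subseteq\cN\cap\beta$ of size $<\kappa$. Then $d$ has an $\cN$-generic extension with the same heights at the coordinates in $a$.
\end{lemma}

\begin{proof}
First consider the $\PP_\beta$-part $(c,r)$. List the open dense sets in $\cN$ as $D_\xi$, $\xi<\kappa$. Write $\cN\cap\beta$ as a continuous increasing union of sets $F_\gamma$ of size $<\kappa$, with $F_0=a$.

Say that $(c',r')$ \emph{has a $\gamma$-type} if for all $\eta\in F_\gamma$ the following hold. The stem $c'(\eta)$ has length at most $\gamma$. The triple $r'(\eta)$ is forced to have height $\gamma$, with $\gamma$ free. Its parts $q\res\gamma$ and $h\res\gamma$ are decided, and $h[\gamma]\subseteq2^{<\gamma}$. The type is the list of these stems and decided parts. There are fewer than $\kappa$ types.

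We strengthen $r$ in $\kappa$ steps, taking infima at limits. At step $\gamma$, go through all $\xi<\gamma$ and all $\gamma$-types. If some $(c',r')\in D_\xi$ of that type extends the current $(c,r)$, choose one in $\cN$. Replace $r(\eta)$ by a name that keeps its value unless $(c',r')\res\eta$ is in the generic. In that event its value is $r'(\eta)$ if $\eta\notin F_\gamma$. If $\eta\in F_\gamma$, its value is $r(\eta)$ with $q$ and $h$ copied from $r'(\eta)$ on $[\gamma,\kappa)$.

All intermediate conditions lie in $\cN$. Once $\eta\in F_\gamma$, step $\gamma$ preserves its height, $q\res(\gamma+1)$ and $h\res\gamma$. So the unions form a condition $(c,r^*)$.

Fix $\xi$. Any extension of $(c,r^*)$ can be extended in $\omega$ steps to some $(c'',r'')\in D_\xi$ that has a $\gamma$-type for a limit $\gamma>\xi$, with $\dom(c'')\cap\cN\subseteq F_\gamma$. At step $\gamma$ we therefore chose $(c',r')\in D_\xi\cap\cN$ of the same type. Then $c'\cup c''$ is a function, and induction on the coordinates gives $(c'\cup c'',r'')\le(c',r')$. Thus $(c,r^*)$ is $\cN$-generic.

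For the $\VV$-part, use the fusion of Lemma \ref{silver}(a) inside $\cN[G_\beta]$, meeting its $\gamma$th open dense set at step $\gamma$.
\end{proof}

We next restrict a normal measure to many stages, as in \cite{DS,BFFM}. Fix a $\QQ$-name $\dot U$ for a normal measure on $\kappa$. Let $A$ be the set of inaccessible $\beta\in(\kappa,\lambda)$ with this property: for every nice $\PP_\beta$-name $\dot E\subseteq H(\kappa)$, densely many elements of $\QQ_\beta$ decide $X_{\dot E}\in\dot U$ as conditions of $\QQ$. Such names and conditions appear at stages below $\beta$, so $A$ contains all inaccessibles in some club of $\lambda$. Hence $A$ is unbounded.

By Lemma \ref{silver}(a), each $\beta\in A$ has a $\QQ_\beta$-name $\dot U_\beta$ such that
\begin{equation}\label{measure}
\text{if $\Gamma_\beta$ is $\QQ_\beta$-generic, then }\dot U_\beta^{\Gamma_\beta}=\dot U^\Gamma\cap V_0[\Gamma_\beta].
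\end{equation}
For $a\subseteq A$ of limit order type $<\kappa$, put
\[
s_a=s_{\sup a}\res\bigcap_{\beta\in a}\fr(p_\beta).
\]

\subsection{Frames}

A \emph{frame} consists of ordinals $\varepsilon,\rho<\kappa$ and an increasing sequence $\langle\beta_i:i<\mu\rangle$ in $A$, with $\mu<\kappa$. Put $\beta_\mu=\lambda$ and $a_i=\{\beta_k:k<i\}$. Fix a frame.

\begin{definition}
For $i\le\mu$, let $\RR_i$ consist of the $d=(c,r,\dot q)\in\QQ_{\beta_i}$ for which there are $\alpha=\hgt(d)\ge\varepsilon$ and an assignment $u$ with domain $\alpha$ such that:
\begin{enumerate}
\item[(R1)] $(c,r)$ forces $\dot q\res(\alpha+1)=u$; in particular $\alpha$ is free.
\item[(R2)] For $k<i$, it forces $p_{\beta_k}^{>\varepsilon}\subseteq\dot q$ and $r(\beta_k)=(\alpha,\dot q_k,\dot h_k)$. It also decides $\dot h_k\res\alpha$, say as $h^d_k$.
\item[(R3)] For limit $k\le i$, it forces $s_{a_k}^{>\varepsilon}\subseteq\dot q$, and $c(\sup a_k)$ has length $\alpha$.
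\end{enumerate}
Put $\pi_id=d$, and $\pi_kd=(c\res\beta_k,r\res\beta_k,u\cup\dot q_k^{>\alpha})$ for $k<i$. A \emph{position} is a sequence $\langle e_k:k\le i\rangle$ with $e_k\in\RR_k$ and $e_k\le\pi_ke_i$, such that $e_l=\pi_le_k$ for $l<k<i$.
\end{definition}

\begin{lemma}\label{frames}
Let $k<i\le\mu$ and $d\in\RR_i$.
\begin{enumerate}
\item[(a)] $\RR_i$ is closed under infima of decreasing $<\kappa$-sequences. Its elements of any sufficiently large lower bound on height are dense in $\QQ_{\beta_i}$ below $d$.
\item[(b)] $\pi_kd$ is the strongest element of $\QQ_{\beta_k}$ above $d$. It lies in $\RR_k$ and has the same height as $d$. The maps $\pi_k$ commute and preserve infima of decreasing sequences.
\item[(c)] Every $e\le\pi_kd$ in $\QQ_{\beta_k}$ is compatible with $d$. Every position $\langle e_l:l\le i\rangle$ has a lower bound in $\QQ_{\beta_i}$ whose height at $\beta_l$ is $\hgt(e_{l+1})$ for all $l<i$.
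\item[(d)] If $\Gamma$ is $\QQ$-generic, $\beta\in A$ and $p_\beta\subseteq^*\sigma$, then $\Gamma_\beta$ is $\QQ_\beta$-generic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In a decreasing sequence, later heights are forced to be free in each earlier $\dot q$. So their supremum is free in the union. For density, take $\omega$ steps. At each step, lengthen the relevant heights and stems past the previous bound, decide the data in (R2), and make $\dot q$ total and decided below that bound. Then choose a new bound that is forced to be free in $\dot q$ and exceeds the heights and lengths reached at the previous step. The infimum lies in $\RR_i$, and its height can be made arbitrarily large.

(b) Let $\dot x$ be a $\PP_{\beta_k}$-name for an assignment with $(c,r)\Vdash\dot x\subseteq\dot q$. We claim that $(c,r)\res\beta_k$ forces $\dot x\subseteq u\cup\dot q_k^{>\alpha}$. Up to $\alpha$ this is (R1). If it could fail at some $\xi>\alpha$, we could extend $r(\beta_k)$ to force $p_{\beta_k}(\xi)\ne\dot x(\xi)$, contradicting (R2). The claim gives all the assertions except the one about infima, which follows from (a) by comparing unions.

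(c) Let $e=(c',r',\dot q')$. Use $(c',r')$ below $\beta_k$, replace $\dot q_k$ by $\dot q_k\cup(\dot q')^{>\alpha}$, and keep the rest of $(c,r)$. By (R2), this forces $(\dot q')^{>\alpha}\subseteq\dot q$. So $\dot q\cup\dot q'$ is forced to be a condition. This proves the first assertion, and the second for successor $i$.

Let $i$ be a limit and $e_i=(c,r,\dot q)$, of height $\alpha$. The $e_l$, $l<i$, share a height $\alpha'\ge\alpha$ and an assignment $u'\supseteq u$. Below $\sup a_i$, use the infimum of their $\PP$-parts. Extend $c(\sup a_i)$ to length $\alpha'$, leaving $\alpha$ free and copying $u'$ on $(\alpha,\alpha')$. Keep the rest of $(c,r)$.

This forces $\dot q$ to agree with $u'$ at each $\xi\in(\alpha,\alpha')$. If $\xi$ is in the domain of some $p_{\beta_l}$, use (R2); otherwise use (R3). Above $\alpha'$, (R2) shows that $\dot q$ contains the $\VV$-part of each $e_l=\pi_le_{l+1}$. So $\dot q\cup u'$ completes a lower bound.

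(d) For the frame with the single point $\beta$ and a large enough $\varepsilon$, the filter $\Gamma$ meets $\RR_1$, by the proof of (a). By (a) and (c), it then meets every dense subset of $\QQ_\beta$.
\end{proof}

A string or $\kappa$-real $z$ \emph{avoids} $h$ on a set $I$ if $(z\res\xi)\conc h(\xi)\not\subseteq z$ for all $\xi\in I$. Let $\mathcal Z=(2^\kappa)^\rho$. For elements of $\mathcal Z$, avoidance and restriction are meant componentwise. The next compactness lemma uses ultrafilter limits; compare \cite{GMS}.

\begin{lemma}\label{compact}
Let $\cN$ be a $\kappa$-model containing the frame, a position $\langle e_k:k\le i\rangle$, and an open dense $D\subseteq\RR_i$. There is a set $F\subseteq D\cap\cN$ of fewer than $\kappa$ lower bounds of the position with the following property. For any functions $\zeta_k:\RR_k\to\mathcal Z$, $k<i$, there is $d\in F$ such that $\zeta_k(\pi_kd)$ avoids $h_k^d$ on $[\hgt(e_{k+1}),\hgt(d))$ for all $k<i$.
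\end{lemma}

\begin{proof}
Write $\cN$ as a continuous increasing union of sets $\cN_\gamma$ of size $<\kappa$. Let $F_\gamma$ consist of the lower bounds in $D\cap\cN$ that are infima of subsets of $\cN_\gamma$. Suppose that each $F_\gamma$ fails, as witnessed by $\langle\zeta^\gamma_k:k<i\rangle$.

Let $\dot z_k^\gamma$ be the $\QQ_{\beta_k}$-name for
\[
\zeta_k^\gamma\bigl(\inf(\Gamma_{\beta_k}\cap\RR_k\cap\cN_\gamma)\bigr),
\]
with a default value if this infimum does not exist in $\RR_k$. Let $\dot z_k$ be the $\QQ_{\beta_k}$-name for the bitwise $\dot U_{\beta_k}$-limit of $\langle\dot z_k^\gamma:\gamma<\kappa\rangle$.

By Lemmas \ref{frames}(c) and \ref{proper}, the position has an $\cN$-generic lower bound in $\QQ_{\beta_i}$ with height $\alpha_k=\hgt(e_{k+1})$ at $\beta_k$. We strengthen its triple $(\alpha_k,q,h)$ at each $\beta_k$, working in the $\PP_{\beta_k}$-extension. There $\dot z_k$ is a $\VV$-name, and the initial segments of its components form a nowhere dense tree. Lemma \ref{silver}(b), applied to $q^{>\alpha_k}$, gives an extension $q'$ with domain above $\alpha_k$ that forces this tree into a nowhere dense $L$. Replace $q$ by $q\cup q'$. For $\xi\ge\alpha_k$, extend $h(\xi)$ so that $w\conc h(\xi)\notin L$ for all $w\in2^\xi$.

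If $i<\mu$, extend further to force $p_{\beta_i}\subseteq\sigma$: put the current $\VV$-part at coordinate $\beta_i$, and take $p_{\beta_i}$ as the new $\VV$-part. Let $\Gamma$ be $\QQ$-generic below the result. All $\Gamma_{\beta_k}$, $k\le i$, are generic by Lemma \ref{frames}(d). By (R2), each $q'$ is contained in $\sigma$. Hence $z_k$ avoids $h_{\beta_k}$ on $[\alpha_k,\kappa)$.

By $\cN$-genericity, $\Gamma_{\beta_i}\cap\cN$ is generated by a decreasing sequence $\langle d_\xi:\xi<\kappa\rangle$ in $\RR_i\cap\cN$. By Lemma \ref{frames}(b), the $\pi_kd_\xi$ generate $\Gamma\cap\RR_k\cap\cN$. So for club many $\gamma$, the condition $d=\inf_{\xi<\gamma}d_\xi$ lies in $F_\gamma\cap\Gamma$, has height $\gamma$, and satisfies $z_k^\gamma=\zeta^\gamma_k(\pi_kd)$ for all $k<i$. We may also assume that $\xi+|h_{\beta_k}(\xi)|<\gamma$ for all $\xi<\gamma$ and $k<i$.

By \eqref{measure} and normality, one such $\gamma$ satisfies $z_k^\gamma\res\gamma=z_k\res\gamma$ for all $k<i$. Then $\zeta_k^\gamma(\pi_kd)$ avoids $h_k^d$ on $[\alpha_k,\gamma)$ for all $k<i$, a contradiction.
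\end{proof}

\subsection{Plans}

We now turn Lemma \ref{compact} into a strategy: a way to choose $\pi_kd$ before $z_k$ is known.

\begin{definition}
A \emph{plan from $i_0$} assigns to each sequence $\bar z=\langle z_k:i_0\le k<i\rangle$ in $\mathcal Z$, for $i_0\le i\le\mu$, a condition $\Sigma(\bar z)\in\RR_i$ such that:
\begin{itemize}
\item $\pi_k\Sigma(\bar z)=\Sigma(\bar z\res k)$ for $i_0\le k<i$;
\item each $z_k$ avoids $h_k^{\Sigma(\bar z)}$ on $[\varepsilon,\hgt(\Sigma(\bar z)))$;
\item for some $\gamma<\kappa$ depending only on $\Sigma$, the value $\Sigma(\bar z)$ is determined by the $z_k\res\gamma$.
\end{itemize}
Its \emph{first move} is $\Sigma(\emptyset)$, and its \emph{outcomes} are its values for $i=\mu$. Plans are ordered pointwise.
\end{definition}

A plan has fewer than $\kappa$ values, all of the same height. It is given by a table of size $<\kappa$, so $<\kappa$-closed extensions have the same plans. Decreasing sequences of fewer than $\kappa$ plans have pointwise infima.

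\begin{lemma}[Extension Lemma]\label{extension}
Let $\Sigma$ be a plan from $i_0$, let $e\le\Sigma(\emptyset)$ in $\RR_{i_0}$, and let $D\subseteq\RR_\mu$ be open dense. Some plan $\Sigma'\le\Sigma$ has its first move below $e$ and all its outcomes in $D$.
\end{lemma}

\begin{proof}
We write the proof for $i_0=0$. In general, indices start at $i_0$, and positions are completed downwards by projecting.

Fix a $\kappa$-model $\cN$ containing the data. Force with the $<\kappa$-support product of $\kappa^+$ copies of $\cN^{<\kappa}$, adding functions $f_\eta:\kappa\to\cN$. In the extension, we attach to each $\bar z$ of length $i\le\mu$ an ordinal $\eta_i$ and a continuous decreasing sequence $\langle d_i^\xi:\xi<\kappa\rangle$ in $\RR_i\cap\cN$. Let $g_i$ be the filter it generates. Objects with index $k<i$ are those attached to $\bar z\res k$.

Let $\eta_i<\kappa^+$ be least above all earlier $\eta_k$ with $\bar z\in V_0[\langle f_\eta:\eta<\eta_i\rangle]$. Call $d\in\RR_i\cap\cN$ \emph{admissible} if, for all $k<i$, we have $\pi_kd\in g_k$ and $z_k$ avoids $h^d_k$ on $[\varepsilon,\hgt(d))$. Start with the admissible condition $d_i^0=\Sigma(\bar z)$, or with $e$ if $i=0$. Put $d_i^{\xi+1}=f_{\eta_i}(\xi)$ if this is an admissible extension of $d_i^\xi$, and $d_i^{\xi+1}=d_i^\xi$ otherwise. Admissibility is preserved at limits.

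\smallskip
\emph{Claim.} Each $g_i$ meets every open dense $D'\subseteq\RR_i$ in $\cN$.
\smallskip

The Claim for $i$ implies that $\pi_k[g_i]$ generates $g_k$. Indeed, by Lemma \ref{frames}, densely many $d\in\RR_i$ have $\pi_kd$ below or incompatible with a given $d_k^\xi$.

We prove by induction on $i$ that the Claim is forced. Fix a name for $\bar z$ and a condition $w$ of the product. We may assume that $w$ decides all $\eta_k$, $k\le i$, and that $z_k$ is given by a name using only coordinates below $\eta_{k+1}$. By the induction hypothesis and continuity, $\langle d_k^\xi:k\le i\rangle$ is forced to be a position for club many $\xi$. Extend $w$ in $\omega$ steps so that, for one such $\xi$, it decides this position as $\langle e_k:k\le i\rangle$ and each $w(\eta_k)$ has length exactly $\xi$.

Take $F$ from Lemma \ref{compact} for this position and $D'$. Choose $\gamma<\kappa$ so that avoiding $h^d_k$, for $d\in F$, depends only on restrictions to $\gamma$.

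For $d\in\RR_k\cap\cN$, define $w_d\le w$ by recursion on $k\le i$. Begin with the infimum of $w$ and the decreasing sequence $\langle w_{\pi_ld}:l<k\rangle$. It differs from $w$ only below coordinate $\eta_k$. Append $d$ at coordinate $\eta_k$. If $k<i$, extend further below $\eta_{k+1}$ to decide $z_k\res\gamma$, and let $\zeta_k(d)\in\mathcal Z$ have this restriction.

Lemma \ref{compact} gives $d\in F$ for these functions $\zeta_k$. By induction on $k$, the condition $w_d$ forces that $\pi_kd$ is admissible and equals $d_k^{\xi+1}$. Here avoidance for $z_l$ holds below $\hgt(e_{l+1})$ because $e_{l+1}$ is admissible, and from there on by the choice of $d$. So $w_d$ forces $d\in g_i\cap D'$. This proves the Claim.

In the extension $\kappa$ is supercompact. Let $j_0$ be a $2^\kappa$-supercompactness embedding there. To a sequence $\bar z$ of length $i$ from $j_0(\mathcal Z)$, assign $\inf_{\xi<\kappa}j_0(d_i^\xi)$, where the $d^\xi_i$ are attached to $\langle z_k\res\kappa:k<i\rangle$. This function belongs to the target model. By the Claim and its consequence, it is a plan there. It lies below $j_0(\Sigma)$, its first move is below $j_0(e)$, and its outcomes are in $j_0(D)$. By elementarity the required plan exists in the extension, and hence in $V_0$.
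\end{proof}

\begin{lemma}\label{block}
Let $\Sigma$ be a plan from $i$. Let $\dot B$ be a $\QQ_{\beta_i}$-name for a positive set of blocks and $\dot C$ a $\QQ$-name for a club. There are a block $b$ and a plan below $\Sigma$ whose first move forces $b\in\dot B$ and whose outcomes all force $b\subseteq\dot C$.
\end{lemma}

\begin{proof}
Let $g$ be $\QQ_{\beta_i}$-generic with $\Sigma(\emptyset)\in g$. In $V_0[g]$, build continuous sequences of decreasing plans $\Sigma_\xi\le\Sigma$ with first moves in $g$, and of increasing ordinals $\delta_\xi$, for $\xi<\kappa$. We require every outcome of $\Sigma_{\xi+1}$ to force that $\dot C$ meets $(\delta_\xi,\delta_{\xi+1})$. This is possible because, by Lemma \ref{extension}, the first moves of such plans are dense below $\Sigma_\xi(\emptyset)$.

By positivity, some $b\in\dot B^g$ is contained in $\{\delta_\xi:\xi\text{ limit}\}$. Take $\xi$ with $\delta_\xi>\max b$, and $e\le\Sigma_\xi(\emptyset)$ forcing $b\in\dot B$. Apply Lemma \ref{extension} to $\Sigma_\xi$ and $e$.
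\end{proof}

\subsection{The amoeba}

Work in $V=V_0[G]$. By density, each $q\in\VV$ is contained in $p_\beta$ for unboundedly many $\beta\in A$. We add $\sigma$ together with a sequence of stages whose image under an embedding will be a frame.

Let $\TT$ consist of pairs $(b,q)$, where $q\in\VV$ and $b\subseteq\lambda$ is closed of size at most $\kappa$, with $\max b\in\nacc(b)\subseteq A$, such that:
\begin{enumerate}
\item[(T1)] $p_\beta\subseteq^*q$ for all $\beta\in\nacc(b)$, and $q=^*p_{\max b}$.
\item[(T2)] Each $\beta\in\acc(b)$ has a cofinal subset $a\subseteq\nacc(b)$ of order type $\cf\beta$ as follows. If $\cf\beta<\kappa$, then $s_a\subseteq^*q$. If $\cf\beta=\kappa$, then $s_{a|\xi}^{>\xi}\subseteq q$ for club many $\xi<\kappa$, where $a|\xi$ consists of the first $\xi$ elements of $a$.
\end{enumerate}
An extension end-extends $b$ and extends $q$. A bounded change of $q$ within $\VV$ preserves (T1) and (T2).

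\begin{lemma}\label{tower}
$\TT$ is $<\kappa$-directed closed. The union $\sigma$ of the second coordinates of its generic is $\VV$-generic over $V$, and every subset of $\kappa$ in the $\TT$-extension lies in $V[\sigma]$.
\end{lemma}

\begin{proof}
Given $(b,q)$ and $q'\supseteq q$, choose $\beta\in A$ above $b$ with $p_\beta\supseteq q'$. Then $(b\cup\{\beta\},p_\beta)\le(b,q)$. This gives the genericity of $\sigma$.

Consider a directed set of size $<\kappa$, with coordinatewise unions $\bar b$ and $\bar q$. If $\bar b$ has a maximum, then $(\bar b,\bar q)$ is a lower bound. Otherwise let $\delta=\sup\bar b$, and let $a$ be a cofinal set of the maxima, of order type $\cf\delta$. Then $\bar q=^*\bigcup_{\beta\in a}p_\beta$. Choose $\beta'\in A$ above $\delta$ with
\[
p_{\beta'}\supseteq\bar q\cup\bigl(s_\delta\res\fr(\bar q)\bigr).
\]
Then $(\bar b\cup\{\delta,\beta'\},p_{\beta'})$ is a lower bound.

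For the last assertion, run the construction of Lemma \ref{silver}(a) with conditions $(b_\gamma,q_\gamma)$, making $\max b_\gamma$ increase strictly. At a limit $\gamma$ use the lower bound just described, with its second coordinate changed to agree with $\bar q$ on $\gamma+1$. Make the same change at limits within step $\gamma$. The diagonal intersection argument still gives $q=\bigcup_\gamma q_\gamma\in\VV$.

Let $a=\{\max b_\gamma:\gamma<\kappa\}$. For club many $\xi$, each $q_\gamma$ with $\gamma<\xi$ agrees with $p_{\max b_\gamma}$ above $\xi$. For these $\xi$ we have $s_{a|\xi}^{>\xi}\subseteq q_\xi$. So if $\beta'\in A$ is large and $p_{\beta'}\supseteq q$, then $(\bigcup_\gamma b_\gamma\cup\{\sup a,\beta'\},p_{\beta'})$ is a lower bound. It forces the given set to be some $X_E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
Since $\PP_\lambda$ is $<\kappa$-directed closed, $\kappa$ is supercompact in $V$. Let $W^+$ be a $\TT$-extension of $V$, and write $W=V[\sigma]=V_0[\Gamma]$. Let $\langle\beta_i:i<\mu\rangle$ list the non-accumulation points of the generic subset of $\lambda$. This sequence is cofinal in $\lambda$, so $\cf\mu\ge\kappa$. By Lemma \ref{frames}(d), each $\Gamma_{\beta_i}$ is generic. Every subset of $H(\kappa)$ in $W^+$ lies in $W_i=V_0[\Gamma_{\beta_i}]$ for all large $i$.

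In $W^+$ the cardinal $\kappa$ is still supercompact. Take $j:W^+\to M$ with critical point $\kappa$, $j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$. Then $M$ is a $<j(\kappa)$-closed extension of $M_0=j(V_0)$. Hence $M_0$ is closed under $\lambda$-sequences in $W^+$. By elementarity, Sections 4.3--4.5 apply in $M_0$ at $j(\kappa)$. We use the frame $\langle j(\beta_i):i<\mu\rangle$ with $\varepsilon=\kappa$ and $\rho=\lambda$.

\smallskip
\emph{A master condition in $\RR_\mu$.} Let $m=\inf j[\Gamma]\in j(\QQ)$. It satisfies (R1) with $\alpha=\kappa$ and $u=\sigma$, and (R2) by (T1). Its Cohen stems sit at the coordinates in $j[\lambda]$ and have length $\kappa$. We arrange (R3) at each limit $i\le\mu$. For $i<\mu$, let $a$ be given by (T2) for $\sup_{k<i}\beta_k$.
\begin{itemize}
\item If $|a|<\kappa$, then $j(a)=j[a]$, and (R3) follows by applying $j$ to (T2).
\item If $|a|=\kappa$, then $\sup j[a]\notin j[\lambda]$, and we put any Cohen stem of length $\kappa$ there. Fix names for $a$ and for the club in (T2). Then $m$ forces that $j(\dot a)|\kappa=j[a]$ and that $\kappa$ is in the image of the club. So $m$ forces $s_{j[a]}^{>\kappa}$ to be contained in its $\VV$-part, which gives (R3).
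\item If $i=\mu$, put a Cohen stem of length $\kappa$ at $\sup j[\lambda]<j(\lambda)$. By (T1), the $\VV$-part of $m$ agrees above $\kappa$ with $\bigcup_kp_{j(\beta_k)}$. So we may add to it the assignment required by (R3).
\end{itemize}
The resulting condition lies in $\RR_\mu$ and has height $\varepsilon$. Its projections therefore form a constant plan $\Sigma_0$ from $0$.

\smallskip
\emph{Choosing blocks.} Fix at most $\lambda$ many $\QQ$-names for clubs, representing all clubs of $W$. Let $\dot C\in M_0$ name the intersection of their $j$-images, which is a club of $j(\kappa)$. We construct plans $\Sigma_i\in M_0$ from $i$, and increasing sets $Y_i$ of at most $\lambda$ blocks in $j(\kappa)$, starting with $Y_0=\emptyset$.

At stage $i<\mu$, go through all triples $(\bar y,f,B)$ where $\bar y\in Y_i^{<\kappa}$, $f:H(\kappa)\to2^{<\kappa}$ is in $W_i$, and $B\in W_i$ is an $H(\kappa)$-indexed family of sets positive in $W_i$. There are at most $\lambda$ triples. Choose $\QQ_{\beta_i}$-names $\dot f,\dot B$ that are forced to be objects of these kinds. By Lemmas \ref{extension} and \ref{block}, strengthen the plan and choose a block $b$ so that:
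\begin{itemize}
\item the first move decides $j(\dot f)(\bar y)$ and has height above its length;
\item the first move forces $b\in j(\dot B)_{\bar y}$;
\item all outcomes force $b\subseteq\dot C$.
\end{itemize}
Add these blocks to $Y_i$ to get $Y_{i+1}$. Let $z_i$ list all the decided strings, padded with zeros to length $j(\kappa)$. Feeding $z_i$ to the strengthened plan gives $\Sigma_{i+1}$. At a limit $i$, let $Y_i$ be the union of the earlier sets. Feed the intervening $z_k$ to each earlier plan, and let $\Sigma_i$ be the infimum of the results. At the end, $\Sigma_\mu$ is a single condition $d^*\le m$.

\smallskip
\emph{The embedding.} Force over $W^+$ with $j(\QQ)$ below $d^*$, obtaining $\Gamma^*$. This forcing is closed under $\lambda$-sequences. So all subsets of $H(\kappa)$ in $W'=W^+[\Gamma^*]$ lie in $W$. Since $j[\Gamma]\subseteq\Gamma^*$, the map $j\res V_0$ lifts to $j^*:W\to M_0[\Gamma^*]$. Put
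\[
X=\{j^*(f)(\bar y): f:H(\kappa)\to H(\kappa),\ \bar y\in Y_\mu^{<\kappa}\}.
\]
Concatenating parameter sequences gives (X1). Every triple $(\bar y,f,B)$ was treated at some stage, because $\cf\mu\ge\kappa$. For $x=j^*(f)(\bar y)$, the block chosen for $\bar y$ and the family $v\mapsto B_{f(v)}$ witnesses (X3).

For (X2), let $w\in X\cap2^{<j(\kappa)}$. We may assume $|w|\ge\kappa$. The string $w$ was decided at some stage $i$ and entered into $z_i$. So it avoids $j^*(h_{\beta_i})$ on $[\kappa,|w|)$. Let $y=w\res\kappa$. Let $K$ be the tree of strings $v$ such that, for some $\delta<\kappa$, $v$ is compatible with $y\res\delta$ and avoids $h_{\beta_i}$ on $[\delta,|v|)$. If $v\not\subseteq y$, then $v\conc h_{\beta_i}(|v|)\conc0\notin K$. So $K$ is nowhere dense. Taking $\delta=\kappa$ shows that $w\in j^*(K)$.

\smallskip
\emph{Conclusion.} Let $N$ be an extension of $W'$ by the poset of Proposition \ref{fast}. Then $N$ arises from $V$ by three successive $<\kappa$-closed forcings, so it is a $<\kappa$-closed extension. It contains $\sigma$ and a fast club. By Lemma \ref{silver}(c), it contains an absolute $\SC$-generic tree over $V$.

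Every $\kappa$-real of $N$ is a branch of a nowhere dense tree in $W'$. That tree lies in $V[\sigma]$, so by Lemma \ref{silver}(b) it is contained in a nowhere dense tree of $V$. Thus $N$ contains no Cohen $\kappa$-real over $V$.
\end{proof}

\section{Concluding remarks}

The table lists what an absolute $\SC$-generic tree gives in a $<\kappa$-closed extension.

\begin{center}
\begin{tabular}{|l|l|}
\hline
\textsc{The cardinal $\kappa$ in $V$} & \textsc{Cohen $\kappa$-reals over $V$}\\
\hline
not inaccessible & comeager many\\
\hline
inaccessible, with a non-reflecting stationary set & at least one\\
\hline
inaccessible, with $\square(\kappa)$ & at least one\\
\hline
supercompact & consistently none\\
\hline
\end{tabular}
\end{center}

The consistency strength of a failure of $(*)$ therefore lies between a weakly compact cardinal and a supercompact cardinal with a Mahlo cardinal above it. Two questions are left open.

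\begin{question}
Does $(*)$ hold at every inaccessible cardinal that is not weakly compact in $V$?
\end{question}

\begin{question}
What is the exact consistency strength of a failure of $(*)$?
\end{question}

\begin{thebibliography}{99}
\bibitem{BR} A. M. Brodsky, A. Rinot, \emph{Distributive Aronszajn trees}, Fund. Math. 245 (2019).
\bibitem{BFFM} A. Brooke-Taylor, V. Fischer, S.-D. Friedman, D. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small $\mathfrak u(\kappa)$ model}, Ann. Pure Appl. Logic 168 (2017).
\bibitem{DS} M. D\v{z}amonja, S. Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symb. Log. 68 (2003).
\bibitem{EL} R. Engelking, D. Lutzer, \emph{Paracompactness in ordered spaces}, Fund. Math. 94 (1977).
\bibitem{GMS} M. Goldstern, D. Mej\'{\i}a, S. Shelah, \emph{The left side of Cicho\'n's diagram}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{Kan} A. Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic 19 (1980).
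\bibitem{KKLW} Y. Khomskii, M. Koelbing, G. Laguzzi, W. Wohofsky, \emph{Laver trees in the generalized Baire space}, Israel J. Math. 255 (2023), 599--620.
\bibitem{Lag} G. Laguzzi, \emph{Uncountable trees and Cohen $\kappa$-reals}, arXiv:2008.04994.
\bibitem{Lav} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).
\bibitem{LSV} A. Louveau, S. Shelah, B. Veli\v{c}kovi\'c, \emph{Borel partitions of infinite subtrees of a perfect tree}, Ann. Pure Appl. Logic 63 (1993).
\bibitem{MS} H. Mildenberger, S. Shelah, \emph{Forcing diamond and applications to iterability}, arXiv:2504.08390.
\bibitem{Sh} S. Shelah, \emph{On $\mathrm{CON}(\mathfrak d_\lambda>\mathrm{cov}_\lambda(\mathrm{meagre}))$}, arXiv:0904.0817.
\bibitem{Tod} S. Todorcevic, \emph{Partitioning pairs of countable ordinals}, Acta Math. 159 (1987).
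\bibitem{VW} B. Veli\v{c}kovi\'c, W. H. Woodin, \emph{Complexity of reals in inner models of set theory}, Ann. Pure Appl. Logic 92 (1998).
\end{thebibliography}

\end{document}
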